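\documentclass{amsart}
\usepackage{amssymb, mathtools}
\usepackage[colorlinks]{hyperref}

\newcommand{\Miss}{\operatorname{Miss}}
\newcommand{\Fail}{\operatorname{Fail}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\keywords{arbitrarily partitionable graph; connected partition; chromatic symmetric function; the composition method; polynomial hierarchy}
\subjclass[2020]{05C70, 68Q17, 05E05}

\title[Recognizing arbitrarily partitionable graphs]{Recognizing arbitrarily partitionable graphs is $\Pi_2^p$-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph is arbitrarily partitionable if it has a connected partition of every type. By rearranging the parts of compositions, we show that recognizing such graphs is $\Pi_2^p$-complete, even among interval graphs. This settles a problem that goes back to Barth and Fournier. We reduce all types to one special family, and we decide a type of that family by asking whether its parts can be ordered so that no prefix has a forbidden size. The construction also shows, unconditionally, that no test set of polynomially many types suffices.
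\end{abstract}
\maketitle

\section{Introduction}

Stanley \cite{Sta95} attached a chromatic symmetric function $X_G$ to each graph $G$, and asked when $X_G$ is $e$-positive. The standard way to refute $e$-positivity uses \emph{connected partitions}, that is, partitions of the vertex set into blocks that induce connected subgraphs. The block sizes form the \emph{type} of such a partition. Wolfgang \cite[Proposition~1.3.3]{Wol97} proved that all types occur in a connected $e$-positive graph. Dahlberg, She and van Willigenburg \cite{DSv20} and Tom \cite{Tom24} used this test to bound the degrees in $e$-positive trees.

Graphs in which all types occur are called \emph{arbitrarily partitionable}, or \emph{AP} for short. They were introduced independently by Barth, Baudon and Puech \cite{BBP02} and by Hor\v{n}\'ak and Wo\'zniak \cite{HW03}, and are also known as decomposable, fully decomposable, or arbitrarily vertex decomposable graphs. Every graph with a Hamiltonian path is AP. This includes all connected unit interval graphs.

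The complexity of testing a single type is well understood. It is NP-complete by work of Dyer and Frieze \cite{DF85}, and Barth and Fournier \cite{BF06} showed that it remains so for trees. The AP property asks for a connected partition of each type, so its recognition belongs to the class $\Pi_2^p$ of the polynomial hierarchy. The following problem goes back to \cite{BF06}; see also \cite{BKW13,Ben15,BL22}.

\begin{problem}[Barth and Fournier]\label{prob:complexity}
Is it $\Pi_2^p$-complete to decide whether a graph is AP?
\end{problem}

As far as we know, neither NP-hardness nor coNP-hardness has been established. The closest result is due to Bensmail \cite{Ben15}, who obtained $\Pi_2^p$-completeness for a modified partition problem. The difficulty with the original problem is that a reduction must control all types of the graph at once.

On the algorithmic side, polynomial-time recognition is known for $3$-legged spiders \cite{BBP02} and for split graphs \cite{BKW13}. Both algorithms test only a short list of types. Given a class of graphs of order~$n$, a \emph{kernel} is a set of partitions of $n$ such that any graph of the class having all these types is AP. Bensmail \cite{Ben16} found kernels of polynomial size for further classes, including complete multipartite graphs. This leads to a second problem; see \cite{Ben16,BL22}.

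\begin{problem}\label{prob:kernel}
Do the graphs of order $n$ have a kernel of size polynomial in $n$?
\end{problem}

We answer Problem~\ref{prob:complexity} affirmatively in Theorem~\ref{thm:main}, and Problem~\ref{prob:kernel} negatively in Theorem~\ref{thm:kernel}. Both answers hold already for interval graphs. In particular, recognizing AP graphs is NP-hard and coNP-hard, and it lies in neither NP nor coNP unless these two classes coincide. For a graph $G$, the power sum $p_\lambda$ occurs in $X_G$ exactly when $G$ has a connected partition of type $\lambda$; see \cite[Theorem~2.6]{Sta95}. It is therefore also $\Pi_2^p$-complete to decide whether all power sums occur in $X_G$. The complexity for trees is not settled here.

Our starting point is the proof by Tang, Wang and Wang \cite{TWW24} that the spiders $S(4m+2,\,2m,\,1)$ are $e$-positive, which builds on the composition method of Wang and Zhou \cite{WZ24}. Their essential negative terms are indexed by compositions with a prefix of size $4m+3$. They offset these terms by rearranging parts, and in the hardest cases the rearrangement has to avoid two prescribed prefix sizes. We keep this rearrangement step and drop the weights. Once many prefix sizes are forbidden, the search for a good rearrangement can simulate the search for a satisfying assignment. This yields a caterpillar that encodes a quantified formula in one family of types. We then embed the caterpillar in a larger graph that has every type outside the corresponding family.

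Section~\ref{sec:preliminary} contains the notation and three elementary or known lemmas. Both theorems are proved in Section~\ref{sec:proof}.

\section{Preliminary}\label{sec:preliminary}

A \emph{composition} is a finite sequence $I=i_1\dotsm i_l$ of positive integers, its \emph{parts}. It has \emph{size} $|I|=i_1+\dots+i_l$ and \emph{length} $\ell(I)=l$, and its \emph{prefixes} are the sequences $i_1\dotsm i_j$. A \emph{partition} $\lambda\vdash n$ is a non-increasing composition of size $n$. We also regard partitions as multisets, and write $x^N\cup\mu$ for the result of adding $N$ parts $x$ to $\mu$.

A set of vertices is \emph{connected} if it induces a connected subgraph. For a graph $G$ of order $n$, let
\[
\Miss(G)=\{\lambda\vdash n\colon \text{$G$ has no connected partition of type $\lambda$}\}.
\]
Thus $G$ is AP if and only if $\Miss(G)=\emptyset$.

Let $B\subseteq\{1,\dots,h-1\}$. Call $v\in\{1,\dots,h\}$ a \emph{head} if $v-1\notin B$. Let $C(h,B)$ be the tree on $\{1,\dots,h\}$ in which each $v\ge2$ is joined to the largest head smaller than $v$. The heads form a path and all other vertices are leaves, so $C(h,B)$ is a caterpillar.

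\begin{lemma}\label{lem:caterpillar}
Suppose that $\mu\vdash h$ has no part $1$. Then $C(h,B)$ has a connected partition of type $\mu$ if and only if some rearrangement of $\mu$ has no prefix whose size lies in $B$.
\end{lemma}
\begin{proof}
In a connected partition without singletons, each leaf lies in the block of its neighbor. Moreover, the heads in a block are consecutive on the path of heads. Hence each block is an interval of integers that begins with a head. Conversely, every such interval is connected. Reading the lengths of the intervals from left to right gives the desired equivalence.
\end{proof}

For instance, $S(4m+2,\,2m,\,1)=C(6m+4,\,\{4m+3\})$. When $m=1$, the composition $433$ has a prefix of the forbidden size $7$, while its rearrangement $334$ gives a connected partition.

A multiset $\mu$ of positive integers \emph{packs} into a graph $F$ if $F$ has disjoint connected sets whose sizes are the members of $\mu$. These sets need not cover $F$. The \emph{join} $K_c\vee F$ is obtained from $F$ by adding $c$ vertices, each adjacent to all other vertices. Such joins have been used in the study of AP graphs before; see \cite{BFPW14,Ben16}.

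\begin{lemma}\label{lem:join}
Let $c\ge1$, let $K_c\vee F$ have order $n$, and let $\lambda\vdash n$. Then $K_c\vee F$ has a connected partition of type $\lambda$ if and only if one can delete at most $c$ parts of $\lambda$ so that the rest packs into $F$.
\end{lemma}
\begin{proof}
At most $c$ blocks of a connected partition meet $K_c$, and the others lie in $F$. Conversely, pack the undeleted parts into $F$ and give each deleted part one vertex of $K_c$. Then fill the deleted parts with the remaining vertices in any way.
\end{proof}

By a \emph{formula} we mean a nonempty list of clauses, each a nonempty set of literals, in which every variable is declared \emph{universal} or \emph{existential}. An assignment of truth values to the universal variables is \emph{extendable} if the existential variables can be assigned so that every clause contains a true literal.

\begin{lemma}[Stockmeyer and Wrathall]\label{lem:QBF}
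It is $\Pi_2^p$-complete to decide whether every assignment to the universal variables of a formula is extendable. This remains true for formulas that have at least two clauses and in which every literal occurs at most twice.
\end{lemma}

The first assertion is in \cite{Sto76,Wra76}. The second follows by the device of Tovey \cite{Tov84}. Replace the occurrences of a variable $v$ with new existential variables $v^{(1)},\dots,v^{(l)}$, and add the clauses expressing
\[
v\Rightarrow v^{(1)}\Rightarrow\dots\Rightarrow v^{(l)}\Rightarrow v.
\]
All reductions in this paper are polynomial-time many-one reductions.

\section{Confirming the \texorpdfstring{$\Pi_2^p$}{Pi2p}-completeness of recognizing AP graphs}\label{sec:proof}

Given integers $k\ge d\ge1$, we fix the parameters
\begin{gather*}
a=16d^3,\qquad x=a+d+1,\qquad b=a+2dx,\qquad h=kx-d,\\
z=4dx(h+3b^2),\qquad u=(x-1)z,\qquad c=2az,\qquad N=c+2du.
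\end{gather*}
For $\delta\vdash d$, pad $\delta$ with zeros to length $k$, and let $\bar\delta\vdash h$ be the partition with the parts
\[
x-\delta_1,\quad x-\delta_2,\quad\dots,\quad x-\delta_k.
\]
Let $H$ be a graph of order $h$. Let $F$ be the disjoint union of $H$, of $u$ \emph{short} paths of order $a$, and of $u$ \emph{long} paths of order $b$. Define
\[
G=K_c\vee F.
\]
Since $c(x-1)=2au$, the order of $G$ is
\begin{equation}\label{eq:n}
n=c+u(a+b)+h=(c+2du+k)x-d.
\end{equation}

Our first aim is to show that $G$ can miss only types of the form $x^N\cup\bar\delta$. If a short path and a long path are filled with as many parts $y$ as possible, then the number of unused vertices is
\[
\rho(y)=(a\bmod y)+(b\bmod y).
\]
Note that $\rho(x)=2a$. The parameters are chosen so that $x$ is the only maximizer of the ratio $\rho(y)/(y-1)$.

\begin{lemma}\label{lem:rho}
For any integer $y\ge2$ with $y\ne x$,
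\[
(x-1)\rho(y)\le 2a(y-1)-1.
\]
\end{lemma}
\begin{proof}
Let $\alpha=y-1-(a\bmod y)$ and $\beta=y-1-(b\bmod y)$. Then $\alpha,\beta\ge0$, and $y$ divides both
\[
a+1+\alpha=x-d+\alpha
\quad\text{and}\quad
b+1+\beta=(2d+1)x-d+\beta.
\]
Hence $y$ divides
\[
D=(2d+1)(\alpha-d)-(\beta-d).
\]
Suppose that $(x-1)\rho(y)\ge2a(y-1)$. Since $\rho(y)=2(y-1)-\alpha-\beta$ and $a=x-1-d$, this reads
\begin{equation}\label{eq:alphabeta}
(x-1)(\alpha+\beta)\le 2d(y-1).
\end{equation}
As $y\le x+\alpha$, we obtain $(x-1-2d)(\alpha+\beta)\le2d(x-1)$. Since $x-1\ge6d$, this gives $\alpha+\beta\le3d$. Therefore
\[
|\alpha-d|\le2d,\qquad |\beta-d|\le 2d,\qquad\text{and}\qquad |D|\le 2d(2d+2)\le8d^2.
\]

If $D=0$, then $2d+1$ divides $\beta-d$, which forces $\alpha=\beta=d$. Then $y$ divides~$x$, and \eqref{eq:alphabeta} gives $y\ge x$. This contradicts $y\neq x$.

If $D\ne0$, then $y\le8d^2$. Thus $2d(y-1)<x-1$, and \eqref{eq:alphabeta} forces $\alpha=\beta=0$. Now $y$ divides both $a+1=16d^3+1$ and $D=-2d^2$. This contradicts $y\ge2$.
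\end{proof}

We combine Lemma~\ref{lem:rho} with the next-fit decreasing rule from bin packing.

\begin{lemma}\label{lem:greedy}
Let $\lambda\in\Miss(G)$. Then $\ell(\lambda)>c$ and $\lambda_{c+1}=x$. Moreover, fewer than $u$ parts of $\lambda$ are smaller than $x$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:join}, we have $\ell(\lambda)>c$, and $\mu=\lambda_{c+1}\lambda_{c+2}\dotsm$ does not pack into~$F$. Let $q=\lambda_{c+1}$. Then
\begin{equation}\label{eq:mu}
|\mu|\le n-cq=u(a+b)+h-c(q-1).
\end{equation}
We have $q\ge2$, since any $n-c$ or fewer parts $1$ pack into $F$.

Group the paths into $u$ pairs, each consisting of a short path and a long path, and visit the paths pair by pair. Take the parts of $\mu$ in non-increasing order, and call the first unplaced part \emph{current}. Place the parts consecutively along the path being visited, and pass to the next path when the current part does not fit. Since $\mu$ does not pack, some part is still unplaced after the last path. Let $W$ be the number of path vertices left unused. Then $|\mu|>u(a+b)-W$, and \eqref{eq:mu} gives
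\begin{equation}\label{eq:Wlower}
W>c(q-1)-h.
\end{equation}

Call a pair \emph{pure of size $y$} if the current part equals $y$ both on entering and on leaving the pair, and \emph{mixed} otherwise. A mixed pair entered with current part $y$ receives the last part $y$ of $\mu$, and so $y\le b$. Hence there are at most $b$ mixed pairs. Together they leave at most $2b^2$ vertices unused.

A pure pair of size $y$ leaves exactly $\rho(y)$ vertices unused, and $y\le q$. Call it \emph{tight} if $y=q=x$. A tight pair satisfies $(x-1)\rho(y)=2a(q-1)$. Every other pure pair satisfies
\[
(x-1)\rho(y)\le2a(q-1)-1.
\]
Indeed, this follows from Lemma~\ref{lem:rho} if $y\notin\{1,x\}$, from $q\ge2$ if $y=1$, and from $q>x$ if $y=x$. Let $p$ be the number of pure pairs that are not tight. Since $2au=c(x-1)$, summing over all pairs yields
\begin{equation}\label{eq:Wupper}
W\le c(q-1)-\frac{p}{x-1}+2b^2.
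\end{equation}
By \eqref{eq:Wlower} and \eqref{eq:Wupper}, we have $p<(x-1)(h+2b^2)$. So the number $p'$ of all pairs that are not tight satisfies
\[
p'\le p+b<(x-1)(h+3b^2)<u.
\]
Thus a tight pair exists, and $q=x$.

Each tight pair receives $2d$ parts $x$. By \eqref{eq:n}, the parts smaller than $x$ therefore have sum at most
\[
n-cx-2dx(u-p')=h+2dxp'<4dx(x-1)(h+3b^2)=u.
\]
In particular, there are fewer than $u$ of them.
\end{proof}

A second way of packing now determines the missing types exactly.

\begin{lemma}\label{lem:miss}
Suppose that $H$ has $k-1$ disjoint connected sets of size $x$. Then
\[
\Miss(G)=\{x^N\cup\bar\delta\colon \delta\vdash d,\ \bar\delta\in\Miss(H)\}.
\]
Consequently, $G$ is AP if and only if $H$ has a connected partition of type $\bar\delta$ for every $\delta\vdash d$.
\end{lemma}
\begin{proof}
Let $\lambda\in\Miss(G)$ and $\mu=\lambda_{c+1}\lambda_{c+2}\dotsm$. Then $\mu$ does not pack into $F$, and its largest part is $x$ by Lemma~\ref{lem:greedy}. Call a part $y$ of $\mu$ \emph{small} if $y\le a$, and \emph{big} otherwise. The \emph{deficit} of a big part $y$ is the number $x-y\in\{0,\dots,d\}$.

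There are fewer than $u$ small parts, so each of them can have its own short path. Hence the big parts do not pack into the union of $H$ and the long paths. Since $b=(2d+1)x-(d+1)$, we have the following.
\begin{enumerate}
\item\label{itm:long}
Any $2d$ big parts pack into a long path. A multiset of $2d+1$ big parts does so if and only if its total deficit exceeds $d$.
\item\label{itm:H}
Any $k-1$ big parts pack into $H$, since a connected set of size $x$ contains connected sets of all smaller sizes.
\end{enumerate}
The number of big parts is therefore $2du+k+e$ for some integer $e\ge0$. Let $w\ge0$ be the sum of the small parts and of the numbers $\lambda_i-x$ for $i\le c$. By \eqref{eq:n}, the big parts have total deficit
\[
d+w+ex.
\]

Assume that $(e,w)\ne(0,0)$. Form a \emph{group} by collecting big parts of positive deficit, one at a time, until their total deficit exceeds $d$. A group has at most $d+1$ parts, and its total deficit is at most $2d$. After at most $e$ groups have been removed, the remaining deficit is at least
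\[
d+w+e(x-2d)>d.
\]
So we can form $e+1$ disjoint groups. They consist of parts smaller than $x$, whence $e+1<u$. We may thus complete each group to $2d+1$ big parts, keeping the groups disjoint, and leaving
\[
2du+k+e-(2d+1)(e+1)=2d(u-e-1)+(k-1)
\]
big parts. By \eqref{itm:long}, the completed groups pack into $e+1$ long paths. By \eqref{itm:long} and \eqref{itm:H}, the remaining big parts pack into the other long paths and $H$. This is a contradiction.

Hence $e=w=0$. This means that $\lambda$ has exactly $N+k$ parts, all lying between $x-d$ and $x$, with total deficit $d$. In other words, $\lambda=x^N\cup\bar\delta$ for some $\delta\vdash d$.

It remains to decide when such a type is missing. If $H$ has a connected partition of type $\bar\delta$, then we delete $c$ parts $x$, pack $2du$ parts $x$ into the long paths, and apply Lemma~\ref{lem:join}. Conversely, suppose that $G$ has a connected partition of type $x^N\cup\bar\delta$. At least $2du+k$ of its blocks lie in $F$. A short path contains none of them, and a long path contains at most $2d$ of them by \eqref{itm:long}. So $H$ contains at least $k$ blocks. Any $k$ blocks have total size at least $kx-d=h$, with equality only if their sizes form $\bar\delta$. Therefore $H$ has a connected partition of type $\bar\delta$.
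\end{proof}

Next we take $H$ to be a caterpillar, so that the condition in Lemma~\ref{lem:miss} becomes a question about rearranging parts. A \emph{track} of length $t\ge1$ is a sequence $S=(S_1,\dots,S_t)$ of sets of nonnegative integers. A \emph{run} of a partition $\delta$ on $S$ is a sequence $(i_1,\dots,i_t)$ of nonnegative integers whose nonzero terms form a submultiset of~$\delta$, such that
\[
i_1+\dots+i_j\in S_j\quad\text{for all $1\le j\le t$}.
\]
Let $\Fail_d(S)$ be the set of partitions of $d$ that have no run on $S$. Define $G(d,S)$ to be the graph $G$ above with $k=d+t$ and $H=C(h,B)$, where
\[
B=\{jx-s\colon 1\le j\le t,\ 0\le s\le d,\ s\notin S_j\}.
\]
Here $B\subseteq\{1,\dots,h-1\}$, since $t<k$ and $d<x$.

\begin{lemma}\label{lem:track}
The graph $G(d,S)$ is an interval graph. Its order depends only on $d$ and $t$, and is bounded by a polynomial in them. If the one-part partition $(d)$ has a run on $S$, then
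\[
\Miss\bigl(G(d,S)\bigr)=\{x^N\cup\bar\delta\colon\delta\in\Fail_d(S)\}.
\]
\end{lemma}
\begin{proof}
Caterpillars are interval graphs. The class of interval graphs is closed under disjoint unions and under adding a vertex adjacent to all others. This gives the first assertion, and the second follows from \eqref{eq:n}.

Let $\delta\vdash d$. The parts of $\bar\delta$ are at least $x-d\ge2$. Its rearrangements are the compositions $(x-i_1,\dots,x-i_k)$, where $(i_1,\dots,i_k)$ is a rearrangement of $\delta$ padded with zeros. The $j$th prefix has size
\[
jx-(i_1+\dots+i_j).
\]
Since $0\le i_1+\dots+i_j\le d<x$, this size lies in $B$ if and only if $j\le t$ and $i_1+\dots+i_j\notin S_j$. Thus the prefix sizes avoid $B$ if and only if $(i_1,\dots,i_t)$ is a run. Every run extends to such a rearrangement, because the padding contains at least $k-d=t$ zeros. By Lemma~\ref{lem:caterpillar},
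\begin{equation}\label{eq:equiv}
\bar\delta\in\Miss(H)\iff\delta\in\Fail_d(S).
\end{equation}
Taking $\delta=(d)$ shows that $H$ has $k-1$ disjoint connected sets of size $x$. The desired formula now follows from Lemma~\ref{lem:miss}.
\end{proof}

The equivalence \eqref{eq:equiv} needs only $x\ge d+2$, so it can be illustrated with small numbers. Let $d=3$, $x=5$ and $S=(\{0,1\},\{3\})$. Then $H=C(22,\,\{2,3,8,9,10\})$. The runs $(0,3)$ and $(1,2)$ give the compositions $52555$ and $43555$, whose prefix sizes avoid $B$. The partition $111$ has no run. Correspondingly, the first two parts of any rearrangement of $55444$ have sum $8$, $9$ or $10$.

We now encode a formula $\Phi$ in a track. Suppose that $\Phi$ has at least two clauses and that every literal occurs at most twice. Number the variables $v_1,v_2,\dots$ and the clauses $1,2,\dots$, and let $R$ be the larger of the number of variables and the number of clauses. Put
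\[
s_i=(2R+1)i^2+i\quad(0\le i\le R),\qquad U=10s_R+4,\qquad M=5Us_R+1.
\]
The use of a parabola is borrowed from the Sidon sets of Erd\H{o}s and Tur\'an \cite{ET41}. We need only that
\begin{equation}\label{eq:apfree}
2s_i=s_j+s_l\quad\text{implies}\quad i=j=l.
\end{equation}
Indeed, reduction modulo $2R+1$ gives $2i=j+l$. Then $2i^2=j^2+l^2$, so $(j-l)^2=0$.

We define a set $A$ of integers, called \emph{tokens}, in two steps.
\begin{enumerate}
\item
The literals $v_i$ and $\neg v_i$ own the tokens in the sets
\[
P_i=M+10s_i+\{0,4\}\quad\text{and}\quad Q_i=M+10s_i+\{1,3\},
\]
respectively. These tokens have \emph{level} $0$. Label each occurrence of a literal with one of its two tokens, using different tokens for different occurrences.
\item
For the $j$th clause, let $T_j=2M+5Us_j$. For each label $\alpha$ in this clause, the number $T_j-\alpha$ is a token of \emph{level} $j$.
\end{enumerate}
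A token of level $j$ differs from $M+5Us_j$ by at most $U$. It follows that the tokens listed above are pairwise distinct. Moreover,
\begin{equation}\label{eq:range}
M\le\alpha<2M\quad\text{for all $\alpha\in A$}.
\end{equation}

Let $\sigma$ be an assignment to the universal variables. Let $\delta(\sigma)$ be the set obtained from $A$ by deleting, for each universal variable, the two tokens of its false literal. Since $P_i$ and $Q_i$ have the same sum, the sum $d$ of $\delta(\sigma)$ does not depend on $\sigma$. We regard $\delta(\sigma)$ as a partition of $d$ into distinct parts.

Say that tokens $\alpha$ and $\alpha'$ \emph{clash} if $\alpha=\alpha'$, or if one lies in $P_i$ and the other in $Q_i$ for a universal variable $v_i$. Let $Y$ be the set of sums of two clashing tokens. The next lemma says that a clash can be detected from the sum alone.

\begin{lemma}\label{lem:clash}
If $\beta,\beta'\in A$ and $\beta+\beta'\in Y$, then $\beta$ and $\beta'$ clash.
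\end{lemma}
\begin{proof}
Write $\beta+\beta'=\alpha+\alpha'$, where $\alpha$ and $\alpha'$ clash. Then $\alpha$ and $\alpha'$ have a common level $j$. If $\beta$ and $\beta'$ have levels $l$ and $l'$, then
\[
5U\,|2s_j-s_l-s_{l'}|\le4U.
\]
By \eqref{eq:apfree}, all four tokens have level $j$.

Suppose that $j=0$. Then $\alpha$ and $\alpha'$ belong to one variable $v_i$. If $\beta$ and $\beta'$ belong to $v_m$ and $v_{m'}$, then $10\,|2s_i-s_m-s_{m'}|\le8$. Hence $m=m'=i$. Among sums of two elements of $\{0,1,3,4\}$, the values $0,2,6,8$ arise only from equal summands. The odd values arise exactly when one summand is in $\{0,4\}$ and the other is in $\{1,3\}$. So if $\alpha=\alpha'$, then $\beta=\beta'$. Otherwise $v_i$ is universal, and one of $\beta,\beta'$ lies in $P_i$ and the other in $Q_i$.

Suppose that $j\ge1$. Then $\alpha=\alpha'$. Subtracting each of the four tokens from $T_j$ gives tokens of level $0$, and the previous case yields $\beta=\beta'$.
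\end{proof}

The track has one \emph{stage} for each existential variable and one for each clause. Number the stages $1,\dots,L$ in any order, and note that $L\ge2$. Stage $g$ has a total $\tau_g$ and a set $O_g$ of options, defined as follows.
\begin{itemize}
\item For an existential variable $v_i$, let $\tau_g=2M+20s_i+4$ and $O_g=P_i\cup Q_i$.
\item For the $j$th clause, let $\tau_g=T_j$, and let $O_g$ be the set of labels in that clause.
\end{itemize}
In the first case, the set $\{\alpha,\,\tau_g-\alpha\}$ equals $P_i$ or $Q_i$ for every $\alpha\in O_g$. In both cases $\tau_g\ge2M$. Let $Z_g=\tau_1+\dots+\tau_g$, with $Z_0=0$, and let $Z=Z_L\ge4M$. Define a track $S$ of length $t=2L+3$ by
\begin{align*}
S_{2g-1}&=\{0\}\cup(Z_{g-1}+O_g)\quad\text{and}\quad S_{2g}=\{0,Z_g\}\quad\text{for $1\le g\le L$},\\
S_{2L+1}&=\{0,Z\}\cup A,\\
S_{2L+2}&=\{0,Z\}\cup Y,\\
S_{2L+3}&=\{1,\dots,d\}\setminus A.
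\end{align*}
The first $2L$ steps check a satisfying assignment. The last three steps let through every partition that does not encode an assignment.

\begin{lemma}\label{lem:formula}
We have
\[
\Fail_d(S)=\{\delta(\sigma)\colon\text{$\sigma$ is not extendable}\}.
\]
In particular, the one-part partition $(d)$ has a run on $S$.
\end{lemma}
\begin{proof}
Let $\delta\vdash d$. If $\delta$ has a part $y\notin A$, then $(0,\dots,0,y)$ is a run. If two parts $\alpha$ and $\alpha'$ of $\delta$ are clashing tokens, then $(0,\dots,0,\alpha,\alpha',0)$ is a run, since $\alpha+\alpha'\notin A$ by~\eqref{eq:range}. In the remaining case, $\delta$ is a subset of $A$ that meets at most one of $P_i$ and $Q_i$ for each universal variable $v_i$. Then $\delta\subseteq\delta(\sigma)$ for some $\sigma$, and equality holds because both have sum $d$. It thus suffices to show that $\delta(\sigma)$ has a run if and only if $\sigma$ is extendable.

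Suppose that $\sigma$ extends to a satisfying assignment. In the stage $g$ of an existential variable, let $\alpha_g$ be a token of its false literal. In the stage $g$ of a clause, let $\alpha_g$ be the label of a true literal in that clause. The $2L$ numbers $\alpha_g$ and $\tau_g-\alpha_g$ are distinct members of $\delta(\sigma)$. Hence
\[
(\alpha_1,\ \tau_1-\alpha_1,\ \dots,\ \alpha_L,\ \tau_L-\alpha_L,\ 0,\ 0,\ 0)
\]
is a run.

Conversely, let $(i_1,\dots,i_t)$ be a run of $\delta(\sigma)$, and write $y_j=i_1+\dots+i_j$. Assume that $y_{2L}=0$. Then $y_{2L+2}$ is zero, a token, or a sum of two tokens that do not clash. By \eqref{eq:range} and Lemma~\ref{lem:clash}, it is smaller than $Z$ and does not lie in $Y$. So $y_{2L+2}=0$. Then $y_{2L+3}$ is zero or a token, which is not allowed. This proves
\[
y_{2L}=Z.
\]
For $2\le j\le2L$, the nonzero elements of $S_j$ are at least $2M$, and hence exceed every token. Thus $y_j\ne0$ implies $y_{j-1}\ne0$, and so $y_1,\dots,y_{2L}$ are all nonzero. It follows that for every stage $g$,
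\[
(i_{2g-1},\,i_{2g})=(\alpha_g,\,\tau_g-\alpha_g)\quad\text{for some $\alpha_g\in O_g$}.
\]
These $2L$ tokens are distinct, since the parts of $\delta(\sigma)$ are distinct.

The stage of an existential variable uses both tokens of one of its literals. Extend $\sigma$ by declaring that literal false. Now let $g$ be the stage of a clause. The label $\alpha_g$ lies in $\delta(\sigma)$, so it does not belong to a false literal of a universal variable. It is used in no other stage, so it does not belong to a false literal of an existential variable. Hence the clause contains a true literal, and $\sigma$ is extendable.

The last assertion holds because every $\delta(\sigma)$ has more than one part.
\end{proof}

The answers to both problems now follow.

\begin{theorem}\label{thm:main}
Deciding whether a graph is arbitrarily partitionable is $\Pi_2^p$-complete, even when the graph is an interval graph.
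\end{theorem}
\begin{proof}
Types and vertex partitions have descriptions of polynomial length. One can check in polynomial time that a vertex partition is connected and has a given type. So the problem lies in $\Pi_2^p$.

Let $\Phi$ be a formula as in the second assertion of Lemma~\ref{lem:QBF}, and construct $d$ and $S$ as above. There are at most $8R$ tokens, each smaller than $2M=O(R^6)$. Thus
\[
d=O(R^7)\quad\text{and}\quad t\le4R+3,
\]
and the interval graph $G(d,S)$ can be written down in polynomial time. By Lemmas~\ref{lem:track} and~\ref{lem:formula},
\begin{equation}\label{eq:final}
\Miss\bigl(G(d,S)\bigr)=\bigl\{x^N\cup\overline{\delta(\sigma)}\colon\text{$\sigma$ is not extendable}\bigr\}.
\end{equation}
Therefore $G(d,S)$ is AP if and only if every $\sigma$ is extendable. Lemma~\ref{lem:QBF} gives the hardness.
\end{proof}

\begin{theorem}\label{thm:kernel}
There is a constant $\varepsilon>0$ such that, for infinitely many $n$, every kernel for the interval graphs of order $n$ contains at least $2^{n^\varepsilon}$ partitions.
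\end{theorem}
\begin{proof}
Let $R\ge2$, and let $\sigma$ be an assignment to $R$ universal variables. Let $\Phi_\sigma$ have no existential variables, and let it consist of two copies of the clause formed by the $R$ literals that are false under $\sigma$. Then $\sigma$ is the only assignment that is not extendable. By \eqref{eq:final}, the interval graph $G_\sigma$ built from $\Phi_\sigma$ misses exactly one type, namely $x^N\cup\overline{\delta(\sigma)}$.

Both tokens of each false literal serve as labels, and they have the same sum as the tokens of the opposite literal. Hence
\[
d=R(T_1+T_2)\quad\text{and}\quad t=7
\]
for every $\sigma$. So the graphs $G_\sigma$ share the parameters $x$ and $N$, and have a common order $n$. This order satisfies $R\le n\le R^C$ for an absolute constant $C$.

The parts of $\delta(\sigma)$ that are at most $M+U$ are the tokens of the true literals, and they determine $\sigma$. Thus the $2^R$ missing types are distinct. A kernel must contain each of them, and we may take $\varepsilon=1/C$.
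\end{proof}

\end{document}
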